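\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bK}{\mathbb K}
\newcommand{\HH}{\mathbf H}
\newcommand{\RR}{\mathbf R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ddb}{\partial\bar\partial}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Hua system on homogeneous domains]{Hua system and pluriharmonicity for homogeneous Siegel domains, without growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

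\begin{abstract}
We determine all bounded homogeneous domains on which every solution of the Hua system is pluriharmonic. No growth condition is imposed, and the solutions may be local. The criterion is read off from the Lie algebra of the domain, and when it holds the operator $\ddb$ factors through the Hua system. In contrast with the symmetric case, it is not enough for the domain to be irreducible and of type II.
\end{abstract}
\maketitle

\section{Introduction}

Let $\cD$ be a bounded homogeneous domain with its Bergman metric. The Hua system $\HH$ is a second order system on $\cD$, invariant under biholomorphisms, whose solutions include the pluriharmonic functions. In this paper we find exactly when it has no other solutions.

Let $\nabla$ be the Riemannian connection, $R(A,B)=[\nabla_A,\nabla_B]-\nabla_{[A,B]}$ its curvature acting on $T^{1,0}(\cD)$, and $(\ ,\ )$ the Hermitian product of this bundle. For sections $A,B$ of $T^{1,0}(\cD)$ put
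$$\Delta(A,B)F=(A\bar B-\nabla_A\bar B)F=\ddb F(A,\bar B).$$
We identify a $(1,1)$-form $\omega$ with the endomorphism $h$ given by $\omega(A,\bar B)=(hA,B)$. In an orthonormal frame $(E_j)$, the curvature operator is $\RR(h)=\sum_jR(\bar E_j,hE_j)$, and
\begin{equation}\label{hua}
\HH F=\RR(\ddb F)=\sum_{j,k}\big(\Delta(E_j,E_k)F\big)R(\bar E_j,E_k).
\end{equation}
The solutions of $\HH F=0$ are called $\HH$-harmonic.

On symmetric domains of tube type they are the Poisson--Szeg\"o integrals, by the work of Hua \cite{Hua} and of Johnson and Kor\'anyi \cite{JK}. Berline and Vergne \cite{BV} asked what they are on the other symmetric domains. Bonami, Buraczewski, Damek, Hulanicki, Penney and Trojan \cite{BBDHPT} proved that, on an irreducible symmetric Siegel domain of type II (that is, not a tube), those which satisfy an $H^2$ condition are pluriharmonic. Buraczewski \cite{B} then removed the growth condition. On non symmetric homogeneous domains the system was studied by Damek, Hulanicki and Penney \cite{DHP}, by Penney \cite{P1,P2} and by Trojan \cite{T}, who treats pluriharmonicity of bounded solutions. These works rely on boundary values or asymptotic expansions, under growth assumptions. We shall assume neither symmetry nor any growth.

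To state the result, realize $\cD$ as a Siegel domain
$$\cD=\{(\zeta,z)\in\cZ\times V^{\bC}:\ \Im z-\Phi(\zeta,\zeta)\in\Omega\}$$
on which a split solvable group $S$ of affine maps acts simply transitively. If $r$ is the rank, the Lie algebra of $S$ has the Pyatetskii-Shapiro decomposition
$$\cS=\cS_1\oplus\dots\oplus\cS_r,\qquad \cS_l=\bR H_l\oplus\bR X_l\oplus U_l,$$
which is recalled in subsection 2.2. Each $\cS_l$ corresponds to a ball, $\cS_k$ acts on the Hermitian space $U_l$ for $k<l$, and $\cZ$ is the direct sum of the spaces $\cZ_l=\cZ\cap U_l$.

We say that $\cD$ is \emph{linked} if all the $\cZ_l$ are non-zero and if, for $l\ge2$, no non-zero vector of $\cZ_l$ is $\Phi$-orthogonal to $\cZ_1\oplus\dots\oplus\cZ_{l-1}$. We say that $\cD$ is \emph{resonant} if, for some $l\ge2$, there is a non-zero Hermitian endomorphism $h$ of $U_l$ which commutes with the action of $\cS_1,\dots,\cS_{l-1}$ and which, extended by zero, satisfies $\RR(h)=0$. This is a condition of linear algebra. It is written out in Proposition \ref{res}, where we also show that it requires a numerical coincidence between the dimensions of the root spaces.

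\medskip
\noindent{\bf Main Theorem.} {\it Let $\cD$ be a homogeneous Siegel domain of rank $r\ge2$. The following are equivalent.
\begin{itemize}
\item[(i)] Every $\HH$-harmonic function on $\cD$ is pluriharmonic.
\item[(ii)] On every open subset of $\cD$, every distribution annihilated by $\HH$ is pluriharmonic.
\item[(iii)] There is an $S$-invariant linear differential operator $\mathbf P$ such that $\ddb=\mathbf P\circ\HH$.
\item[(iv)] $\cD$ is linked and not resonant.
\end{itemize}}
\medskip

In rank one $\cD$ is a ball, $\RR$ is invertible, and (i)--(iii) are trivially true. So the question is settled for every bounded homogeneous domain. Over irreducible symmetric cones the criterion simplifies.

\begin{cor}\label{cor}
Let $\cD$ be a homogeneous Siegel domain over an irreducible symmetric cone of rank $r\ge2$. Then {\rm(i)--(iii)} hold if and only if $\cD$ is linked. They hold whenever all the $\cZ_l$ have the same positive dimension.
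\end{cor}

Irreducible symmetric domains of type II satisfy the last condition, so the theorems of \cite{BBDHPT} and \cite{B} follow, in a local form. That the $H^2$ theorem extends to equal dimensions was noted in \cite{BBDHPT}.

The obvious extension of these theorems to all irreducible homogeneous domains of type II is false. Take Pyatetskii-Shapiro's four dimensional domain, for which $\Omega$ is the cone of positive definite real $2\times2$ matrices, $\cZ=\bC$ and $\Phi(\zeta,\zeta)=\operatorname{diag}(0,|\zeta|^2)$. There $\zeta\bar z_{11}$ is $\HH$-harmonic. We shall also see that $K(z,z)^{-1/2}$, where $K$ is the Bergman kernel, is $\HH$-harmonic on every homogeneous tube, and that there are linked domains which are resonant. We do not describe all the solutions when (iv) fails.

The proof uses no boundary values. We regard $\HH$ as a left ideal in the enveloping algebra of $\cS$ and apply Gabber's separation theorem, an algebraic form of Casselman's theorem on the existence of leading exponents. Its hypothesis is supplied by the strongly diagonal Hua operators, which are also the main tool of \cite{BBDHPT}. We find that, if (iii) fails, the kernel of $\RR$ contains a non-zero closed $(1,1)$-form which transforms by a character of $S$. Such forms are then studied by induction on the rank.

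\section{Hua systems}

\subsection{General Hua systems}
The symmetries of a K\"ahler curvature tensor give
\begin{equation}\label{sym}
\begin{gathered}
(\RR(h)A,B)=-\Tr\big(R(A,\bar B)h\big),\\
\RR\big((\,\cdot\,,B)A\big)=-R(A,\bar B),\qquad \RR(h^*)=\RR(h)^*.
\end{gathered}
\end{equation}
We write $\langle\ ,\ \rangle$ for the metric, extended complex bilinearly, and normalize it by $(A,B)=\langle A,\bar B\rangle=\Delta(A,B)\log K$, where $K$ is the Bergman kernel on the diagonal. By homogeneity the determinant of the metric is a constant multiple of $K$. Hence
\begin{equation}\label{einstein}
\RR(\Id)=\Id.
\end{equation}

\subsection{Preliminaries on homogeneous Siegel domains}
The following facts are in \cite{VGP} and \cite[Chapter 2]{PS}. We identify $\cD$ with $S$, so that the metric and the complex structure $J$ are left-invariant. There is an orthogonal decomposition
$$\cS=\cA\oplus\cN,\qquad \cN=\bigoplus_{l}(\bR X_l\oplus\cZ_l)\oplus\bigoplus_{k<l}(V_{kl}\oplus\cN_{kl}),$$
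where $\cN=[\cS,\cS]$ and $\cA$ is abelian with basis $H_1,\dots,H_r$. Let $\lambda_1,\dots,\lambda_r$ be the dual basis. Then $\cA$ acts on $\bR X_l$, $\cZ_l$, $V_{kl}$, $\cN_{kl}$ by the roots
$$\lambda_l,\qquad \tfrac12\lambda_l,\qquad \tfrac12(\lambda_l+\lambda_k),\qquad \tfrac12(\lambda_l-\lambda_k).$$
Moreover $JX_l=H_l$, $J\cZ_l=\cZ_l$ and $JV_{kl}=\cN_{kl}$. On $\cZ=\bigoplus\cZ_l$ the bracket is $4\Im\Phi$. We put
$$U_{kl}=V_{kl}\oplus\cN_{kl},\qquad U_l=\cZ_l\oplus\bigoplus_{k<l}U_{kl}.$$
The complex dimensions of $\cZ_l$, $U_{kl}$, $U_l$ are called $\chi_l$, $d_{kl}$, $m_l$. Comparing roots, we see that $[U_l,U_l]\subset\bR X_l$, $[X_l,U_l]=0$ and
$$[\cS_k,U_l]\subset U_l,\qquad[\cS_k,H_l]=[\cS_k,X_l]=0\qquad(k<l).$$

So $\cS^l=\cS_1\oplus\dots\oplus\cS_l$ is both a subalgebra and a quotient of $\cS$. Its group $S^l$ is K\"ahler, and the homomorphism $S\to S^l$ is holomorphic. The metric of $S^l$ need not be its Bergman metric. However, no particular property of the Bergman metric is used before Section 5, so our computations apply to each $S^l$.

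Let $Q$, $Q_l$, $Q^l$, $P_l$, $P_{kl}$, $P_{0l}$ be the $(1,0)$ parts of the complexifications of $\cS$, $\cS_l$, $\cS^l$, $U_l$, $U_{kl}$, $\cZ_l$. Let $\Pi_l$ be the orthogonal projection of $Q$ onto $Q_l$. We have $Q_l=\bC e_l\oplus P_l$, with the unit vector
$$e_l=c_l(H_l+iX_l),\qquad c_l=(2|H_l|^2)^{-1/2}.$$
Closedness of the K\"ahler form, tested on $H_l$ and $u,u'\in U_l$, gives $[u,u']=2c_l^2\langle u,Ju'\rangle X_l$. Therefore
\begin{equation}\label{br}
[v,\bar v']=-2ic_l^2(v,v')X_l=(v,v')[e_l,\bar e_l],\qquad v,v'\in P_l.
\end{equation}

A complex linear form $\nu$ on $\cA$ is always extended by $0$ on $\cN$. We write $a^\nu$ for the character of $S$ with differential $\nu$.

\subsection{Induction procedure}
For $Y\in\cS^{l-1}$, write $\ad Y|_{U_l}=\kappa_Y+\tau_Y$, with $\kappa_Y$ skew and $\tau_Y$ symmetric. Since $[Y,X_l]=0$, the operator $\ad Y$ preserves the symplectic form $\langle u,Ju'\rangle$. So
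\begin{equation}\label{tau}
\tau_Y=\tfrac12(\ad Y+J\,\ad Y\,J),
\end{equation}
$\tau_Y$ anticommutes with $J$, and $\kappa_Y$ commutes with $J$. Taking skew parts in $\ad[Y,Y']=[\ad Y,\ad Y']$, we get
\begin{equation}\label{kappa}
\kappa_{[Y,Y']}=[\kappa_Y,\kappa_{Y'}]+[\tau_Y,\tau_{Y'}].
\end{equation}

In the rest of this subsection $l=r$. We drop this index, and write $S'$, $\cS'$, $Q'$, $\nabla'$, $R'$ for the objects attached to $\cS^{r-1}$. For $Y,Y'\in\cS'$ and $u,u'\in U$, the connection is given by $\nabla_H=0$ and
\begin{align*}
\nabla_XH&=-X,&\nabla_XX&=H,&\nabla_XY'&=0,&\nabla_Xu'&=\tfrac12Ju',\\
\nabla_YH&=0,&\nabla_YX&=0,&\nabla_YY'&=\nabla'_YY',&\nabla_Yu'&=\kappa_Yu',\\
\nabla_uH&=-\tfrac12u,&\nabla_uX&=\tfrac12Ju,&\nabla_uY'&=-\tau_{Y'}u,&\nabla_uu'&\perp U,
\end{align*}
the vector $\nabla_uu'$ being determined by the skew symmetry of $\nabla_u$. Indeed, these formulas define a metric connection without torsion. From $\nabla J=0$ we obtain
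\begin{equation}\label{Jtau}
\tau_{JY}=J\tau_Y.
\end{equation}
We extend $\kappa$ and $\tau$ complex linearly. By (\ref{Jtau}), for $z\in Q'$ the operator $\tau_z$ kills $P$ and maps $\bar P$ to $P$. Its adjoint is $\tau_{\bar z}$.

From now on $\nabla_A$ is viewed as an endomorphism of $Q$, with adjoint $-\nabla_{\bar A}$. Let $L$ be equal to $2$ on $e$, to $1$ on $P$ and to $0$ on $Q'$. Then $\nabla_X=\frac i2L$ and $\nabla_{\bar e}=-\nabla_e=\frac c2L$. For $v,v'\in P$, $z\in Q'$ and an orthonormal basis $(z_i)$ of $Q'$,
\begin{equation}\label{conn}
\begin{aligned}
\nabla_ve&=-cv,&\nabla_vv'&=\textstyle\sum_i(v',\tau_{z_i}\bar v)z_i,&\nabla_vz&=0,\\
\nabla_{\bar v}e&=0,&\nabla_{\bar v}v'&=c(v',v)e,&\nabla_{\bar v}z&=-\tau_z\bar v.
\end{aligned}
\end{equation}
Curvature computations of the following kind are classical; see \cite{DA}.

\begin{lem}\label{curv}
Let $z,z'\in Q'$ and $v,v',w,w'\in P$. Then
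$$R(e,\bar e)=-c^2L,\quad R(z,\bar e)=0,\quad R(v,\bar e)=c\nabla_v,\quad R(e,\bar v)=-c\nabla_{\bar v}.$$
The operator $R(v,\bar v')$ commutes with $L$, and
$$(R(v,\bar v')w,w')=(\nabla_vw,\nabla_{v'}w')-c^2\big[(v,v')(w,w')+(w,v')(v,w')\big].$$
Finally, $R(z,\bar z')$ equals $R'(z,\bar z')$ on $Q'$, $-\tau_z\tau_{\bar z'}$ on $P$, and $0$ on $e$.
\end{lem}

\begin{proof}
We have $[z,\bar e]=0$, $[v,\bar e]=-\frac c2v$ and $[\nabla_v,L]=\nabla_v$. Together with (\ref{br}), this gives the first three formulas, and the fourth is the adjoint of the third. Also by (\ref{br}), $R(v,\bar v')=[\nabla_v,\nabla_{\bar v'}]-c^2(v,v')L$, and we apply (\ref{conn}). The last assertion follows from (\ref{kappa}).
\end{proof}

If $h$ is an endomorphism of $P$, extended by zero, it follows that
\begin{equation}\label{RP}
(\RR(h)v,v')=c^2\big[(v,v')\Tr h+(hv,v')\big]-\sum_i(h\tau_{z_i}\bar v',\tau_{z_i}\bar v).
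\end{equation}
If $r=1$, the lemma reads $R(A,\bar B)C=-c^2[(A,B)C+(C,B)A]$. Then $\RR(h)=c^2(h+\Tr h\cdot\Id)$ for all $h$, so $\RR$ is invertible.

Iterating the last assertion of the lemma, we obtain for $A,B\in Q^l$
\begin{equation}\label{iter}
R(A,\bar B)=\begin{cases}\text{the curvature of }S^l&\text{on }Q^l,\\ -\tau_A\tau_{\bar B}&\text{on }P_p,\ p>l,\\ 0&\text{on }e_p,\ p>l.\end{cases}
\end{equation}

\subsection{Hua systems for homogeneous Siegel domains}
For $j<l$ we define non-negative operators on $P_l$ by
$$T_{jl}=\sum_z\tau_z\tau_{\bar z},\qquad T_l=\sum_{j<l}T_{jl},$$
where $z$ runs over an orthonormal basis of $Q_j$. We also put
$$\cZ_l^0=\{\zeta\in\cZ_l:\ \Phi(\zeta,\cZ_k)=0\ \text{ for all }k<l\}.$$
So $\cD$ is linked when $\cZ_l\ne0$ for all $l$ and $\cZ_l^0=0$ for $l\ge2$.

\begin{lem}\label{taulem}
Let $1\le j,k<l$.
\begin{itemize}
\item[(a)] On $P_l$, the operator $\tau_{e_j}\tau_{\bar e_k}$ is $\delta_{jk}c_j^2$ times the projection onto $P_{jl}$.
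\item[(b)] If $j<k$ and $Y\in\cS_j$, then $\ad Y$ and $\tau_Y$ vanish on $U_{kl}$.
\item[(c)] Let $W\subset U_l$ be stable under $J$ and $\ad\cS^{l-1}$, and let $W_j=W\cap U_{jl}$. If $A=e_j$, or if $A$ is a unit vector of $P_j$, the trace of $\tau_A\tau_{\bar A}$ on $W^{1,0}$ is $c_j^2\dim_{\bC}W_j$. In the second case, half of this trace comes from $W_j^{1,0}$.
\item[(d)] For $Y\in\cS^{l-1}$, $\ad Y$ and $\tau_Y$ vanish on $\cZ_l^0$. The kernel of $T_l$ is $(\cZ_l^0)^{1,0}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) We have $\tau_{H_j}=\ad H_j$. By (\ref{Jtau}), $\tau_{e_j}\tau_{\bar e_k}=4c_jc_k\ad H_j\ad H_k$ on $P_l$.

(b) The algebra $\cS_j$ commutes with $H_k$, so it preserves $U_{kl}=[H_k,U_l]$. Now $H_j$ acts trivially on this space, hence so does $\cS_j=\bR H_j+[H_j,\cS_j]$. For $\tau_Y$ use (\ref{tau}).

(c) By (\ref{tau}), $W$ is stable under $\kappa$ and $\tau$. By (\ref{kappa}), the trace in question is that of $\kappa_{[A,\bar A]}$. By (\ref{br}) it does not depend on $A$, and (a) gives its value. The trace is also the squared Hilbert--Schmidt norm of the symmetric bilinear form $\langle\tau_{\bar A}v,v'\rangle$ on $W^{1,0}$. If $A\in P_j$, then $\tau_{\bar A}$ shifts the eigenvalues $0,\pm\frac12$ of $\ad H_j$ by $\pm\frac12$. So this form only pairs $W_j^{1,0}$ with its orthogonal complement, which proves the last claim.

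(d) Comparing roots, we see that in $\cS^{l-1}$ only the spaces $\cZ_k$ can act non-trivially on $\cZ_l$. So the $J$-stable space $\cZ_l^0$ is killed by all $\ad Y$, and by all $\tau_Y$. Conversely, $\ker T_l$ is the $(1,0)$ part of the common kernel of the $\tau_Y$. Let $u$ be in that common kernel. Taking $Y=H_k$ for all $k<l$ gives $u\in\cZ_l$. For $\zeta\in\cZ_k$, the vectors $[\zeta,u]$ and $(\ad\zeta)^*u$ have sum zero and lie in different eigenspaces of $\ad H_k$. Hence $[\cZ_k,u]=0$, and $u\in\cZ_l^0$.
\end{proof}

Let $L_j$ be equal to $2$ on $e_j$, to $1$ on $P_j$ and on the $P_{jp}$ with $p>j$, and to $0$ on the orthogonal complement of these spaces. By Lemma \ref{curv}, (\ref{iter}) and Lemma \ref{taulem}(a),
\begin{equation}\label{Ree}
R(e_j,\bar e_k)=-\delta_{jk}c_j^2L_j.
\end{equation}
We can now apply $\HH$ to characters.

\begin{prop}\label{char}
Let $\nu_j=\nu(H_j)$ and $t_j=c_j^2\nu_j$. Then $\ddb\log a^\nu=-\sum t_j\Pi_j$ and $\ddb a^\nu=a^\nu h_\nu$, where
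\begin{gather}
h_\nu=\sum_{j,k}c_jc_k\nu_j\nu_k(\,\cdot\,,e_j)e_k-\sum_jt_j\Pi_j,\label{hnu}\\
\RR(h_\nu)=\sum_jt_j^2L_j-\sum_jt_j\RR(\Pi_j).\label{Rhnu}
\end{gather}
If $A=e_l$, or if $A$ is a unit vector of $P_l$, then, with the convention $T_{jl}e_l=0$,
\begin{equation}\label{RPi}
(\RR(\Pi_j)A,A)=\begin{cases}(T_{jl}A,A),&j<l,\\ c_l^2(2+m_l)-(T_lA,A),&j=l,\\ c_l^2d_{lj},&j>l.\end{cases}
\end{equation}
\end{prop}

\begin{proof}
For $A,B\in Q$ we have $\nabla_Ae_r=-c_r\Pi_rA$. So
$$\Delta(A,B)\log a^{\lambda_r}=-\lambda_r(\nabla_A\bar B)=-c_r\langle e_r,\nabla_A\bar B\rangle=-c_r^2(\Pi_rA,B).$$
The same formula on $S^j$, pulled back to $S$, gives the first assertion. Formula (\ref{hnu}) follows by adding $\nu(A)\nu(\bar B)$, and (\ref{Rhnu}) follows from (\ref{sym}) and (\ref{Ree}).

The left hand side of (\ref{RPi}) equals both $-\sum(R(z,\bar z)A,A)$ and $-\sum(R(A,\bar A)z,z)$, where $z$ runs over an orthonormal basis of $Q_j$. For $j<l$ we use the first expression and (\ref{iter}). For $j>l$ we use the second one, (\ref{iter}) and Lemma \ref{taulem}(c). For $j=l$ we use (\ref{Ree}), and (\ref{RP}) with $h$ the identity of $P_l$.
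\end{proof}

\section{Semi-invariant forms}

A $(1,1)$-form on $S$ is \emph{semi-invariant} if it equals $a^\nu\theta$, with $\theta$ left-invariant. Both $\nu$ and $\theta$ may be complex. A \emph{null form} is a closed semi-invariant $(1,1)$-form which is annihilated by $\RR$. The following result makes our problem finite dimensional.

\begin{thm}\label{red}
Each of the properties {\rm(i)}, {\rm(ii)}, {\rm(iii)} holds if and only if every null form is zero.
\end{thm}

We use the following theorem of Gabber; see \cite[Theorem 5.4.1]{G} and also \cite[Theorem 2.5.1]{GS}.

\medskip
\noindent{\bf Separation theorem.} {\it Let $\mathfrak r=\mathfrak n\rtimes\bC\delta$ be a finite dimensional complex Lie algebra such that $\ad\delta$ is diagonalizable on $\mathfrak n$ with positive integer eigenvalues. Let $M\ne0$ be an $\mathfrak r$-module with an exhaustive filtration $M_0\subset M_1\subset\cdots$ such that $\mathfrak rM_k\subset M_{k+1}$. If $\gr M$ is finitely generated over the symmetric algebra $\Sym(\mathfrak n)$, then $\mathfrak nM\ne M$.}

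\begin{proof}[Proof of Theorem \ref{red}]
Clearly (iii) implies (ii), and (ii) implies (i). Since the Siegel domain is convex, every closed $(1,1)$-form on it is of the form $\ddb F$. So (i) implies that null forms vanish. It remains to construct a non-zero null form when (iii) fails.

Let $\cU$ be the algebra of left-invariant differential operators on $S$ with complex coefficients, filtered by the order. Fix an orthonormal basis $(E_j)$ of $Q$. Let $I$ be the left ideal generated by the operators $F\mapsto(\HH F\cdot E_j,E_k)$, and $I_1\supset I$ the left ideal generated by the $\Delta(E_j,E_k)$. Property (iii) says that $I_1=I$. So we assume that $M=I_1/I$ is not zero.

By (\ref{sym}) and (\ref{Ree}), the strongly diagonal operators are
$$(\HH F\cdot e_l,e_l)=c_l^2\Big(2\Delta(e_l,e_l)+\sum_v\Delta(v,v)\Big)F,$$
where $v$ runs over an orthonormal basis of $P_l\oplus\bigoplus_{p>l}P_{lp}\subset\cN^{\bC}$. The principal symbol of this operator is $2c_l^4H_l^2$ plus an element of $\Sym(\cN^{\bC})$. Hence $\gr(\cU/I)$ is generated over $\Sym(\cN^{\bC})$ by the $2^r$ square-free monomials in $H_1,\dots,H_r$. Give $M\subset\cU/I$ the induced filtration. Since $\Sym(\cN^{\bC})$ is Noetherian, $\gr M$ is finitely generated over it.

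The eigenvalues of $\delta=\sum_j2jH_j$ on $\cN$ are positive integers. By the separation theorem, the finite dimensional space $M/\cN M$ is not zero. The abelian algebra $\cA$ has a common eigenvector in its dual. In other words, there are $\nu$ and a non-zero linear form $\varphi$ on $I_1$ such that
$$\varphi(I)=0,\qquad\varphi(YD)=\nu(Y)\varphi(D)\quad(Y\in\cS,\ D\in I_1).$$
Define a semi-invariant $(1,1)$-form by $\omega(A,\bar B)=\varphi(\Delta(A,B))\,a^\nu$ for $A,B\in Q$. Since $Ya^\nu=\nu(Y)a^\nu$, we have for all $D_{jk}\in\cU$
\begin{equation}\label{transfer}
\sum_{j,k}D_{jk}\big(\omega(E_j,\bar E_k)\big)=\varphi\Big(\sum_{j,k}D_{jk}\Delta(E_j,E_k)\Big)a^\nu.
\end{equation}
In particular $\omega\ne0$. In a left-invariant frame, each component of $d\omega$ and of $\RR(\omega)$ has the form of the left hand side of (\ref{transfer}). For $d\omega$ the argument of $\varphi$ is zero, because $d\ddb=0$. For $\RR(\omega)$ it lies in $I$. So $\omega$ is a null form.
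\end{proof}

\section{The proof of pluriharmonicity}

By Theorem \ref{red}, the sufficiency of (iv) amounts to the next statement.

\begin{thm}\label{suff}
If $\cD$ is linked and not resonant, every null form is zero.
\end{thm}

It rests on two lemmas. In the first one we use the notation of subsection 2.3, and $T=T_r$.

\begin{lem}\label{three}
Assume that $r\ge2$, that $m\ge2$ and that $T$ is invertible. Let $\omega=a^\nu\theta$ be a non-zero null form. Then one of the following holds:
\begin{itemize}
\item[(1)] $\omega$ is the pull-back of a semi-invariant form on $S'$;
\item[(2)] $\omega$ is a constant multiple of $\ddb a^\nu$;
\item[(3)] $\nu=\lambda_r$, and $\theta$ is an $\ad\cS'$-invariant form on $U$, extended by zero.
\end{itemize}
\end{lem}

\begin{lem}\label{nochar}
Assume that all the $\cZ_l$ are non-zero and that $T_l$ is invertible for $l\ge2$. If $a^\nu$ is $\HH$-harmonic, then $\nu=0$.
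\end{lem}

We first deduce the theorem from them.

\begin{proof}[Proof of Theorem \ref{suff}]
For $l\ge2$, $T_l$ is invertible by Lemma \ref{taulem}(d). In particular it is not zero, so $d_{kl}>0$ for some $k<l$ by Lemma \ref{taulem}(c). Hence $m_l\ge\chi_l+d_{kl}\ge2$.

Suppose that $\omega\ne0$ is a null form. Let $l$ be the least index such that $\omega$ is the pull-back of a semi-invariant form on $S^l$. By (\ref{iter}), that form is a null form of $S^l$. Since $\RR$ is invertible in rank one, $l\ge2$. We apply Lemma \ref{three} to $S^l$. Case (1) contradicts the choice of $l$, and case (2) contradicts Lemma \ref{nochar} for $S^l$.

In case (3) the character is real. Passing to the real or the imaginary part, we may assume that $\theta$ is real. Then $\theta(u,u')=\langle Jhu,u'\rangle$ for a non-zero Hermitian endomorphism $h$ of $U_l$. As $\ad\cS^{l-1}$ preserves both $\theta$ and $\langle Ju,u'\rangle$, it commutes with $h$. Finally $\RR(h)=0$, since $\omega$ is a null form of $S$. So $\cD$ is resonant, a contradiction.
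\end{proof}

\begin{proof}[Proof of Lemma \ref{three}]
Let $\sigma=\nu(H)$ and $\eta=\theta(H,\cdot)$. Since $\theta$ has type $(1,1)$, we have $\theta(X,B)=\eta(JB)$. Let $b$ be the symplectic form on $U$ given by $[u,u']=b(u,u')X$, and define $\gamma\in\bC$ by $\theta\wedge b^{m-1}=\gamma\,b^m$ on $U$. Equivalently, for an orthonormal basis $(v_a)$ of $P$,
$$\sum_a\theta(v_a,\bar v_a)=\gamma\sum_ab(v_a,\bar v_a)=-2ic^2m\gamma.$$
Let $h$ be the endomorphism of $Q$ which corresponds to $\theta$.

\medskip
\noindent{\sl Step 1: consequences of $d\omega=0$.} This equation says that the cyclic sum of $\nu(A)\theta(B,C)-\theta([A,B],C)$ vanishes for all $A,B,C\in\cS$.

For three vectors of $U$ we get $b\wedge\theta(X,\cdot)=0$ on $U$. As $m\ge2$, it follows that $\theta(X,U)=0$, and so $\eta(U)=0$.

Next let each of $A,B$ lie in one of the spaces $\cS'$, $U$, $\bR X$, and let $\alpha,\beta\in\{0,\frac12,1\}$ be their eigenvalues under $\ad H$. The triple $H,A,B$ gives
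\begin{equation}\label{HAB}
(\sigma-\alpha-\beta)\theta(A,B)=\nu(A)\eta(B)-\nu(B)\eta(A)-\eta([A,B]).
\end{equation}
Taking $A,B\in U$, we find $\eta(X)=(1-\sigma)\gamma$.

For $Y\in\cS'$ and $u,u'\in U$ we get
\begin{equation}\label{Yuu}
\nu(Y)\theta(u,u')-\theta([Y,u],u')-\theta(u,[Y,u'])=\theta(X,Y)\,b(u,u').
\end{equation}
Take the exterior product with $b^{m-1}$. Since $\ad Y$ preserves $b$, the terms with brackets disappear, and $\eta(JY)=\gamma\nu(Y)$.

Thus, for any closed semi-invariant $(1,1)$-form with $\gamma=0$, we have $\eta=0$. Then $H$ and $X$ lie in the kernel of $\theta$, and (\ref{HAB}) gives
\begin{equation}\label{weights}
\theta(A,B)=0\quad\text{unless }\alpha+\beta=\sigma.
\end{equation}
In particular, such a form vanishes unless $\sigma\in\{0,\frac12,1\}$.

\medskip
\noindent{\sl Step 2: the case $\gamma\ne0$.} By (\ref{sym}) and Lemma \ref{curv},
$$0=\Tr(Lh)=2\theta(e,\bar e)+\sum_a\theta(v_a,\bar v_a)=-2ic^2\big(2\eta(X)+m\gamma\big).$$
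So $\sigma=1+m/2\ge2$. The form $\ddb a^\nu$ is closed and semi-invariant. Its constant $\gamma$ is not zero, since $h_\nu=-c^2\sigma$ on $P$ by (\ref{hnu}). Subtracting a multiple of it from $\omega$, we obtain a closed form with $\gamma=0$, which vanishes by Step 1. This is case (2).

\medskip
\noindent{\sl Step 3: the case $\gamma=0$, $\sigma\in\{0,1\}$.} If $\sigma=0$, then (\ref{weights}) gives case (1). If $\sigma=1$, it shows that $\theta$ is a form on $U$, extended by zero. Apply (\ref{Yuu}) with $Y=H_k$, $k<r$, $u\in P$ and $u'\in\bar P$. Since $\ad H_k$ exchanges $P$ and $\bar P$, we get $\nu(H_k)\theta=0$. So $\nu=\lambda_r$, and (\ref{Yuu}) says that $\theta$ is invariant. This is case (3).

\medskip
\noindent{\sl Step 4: the case $\gamma=0$, $\sigma=\frac12$ does not occur.} Here (\ref{weights}) gives $he=0$, $hP\subset Q'$ and $hQ'\subset P$. The covariant derivative of $\omega$ along $A\in Q$ corresponds to $a^\nu h_A$, where
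$$h_A=\nu(A)h+[\nabla_A,h].$$
Since $\partial\omega=0$, we have $h_AB=h_BA$ for all $A,B\in Q$.

Let $z\in Q'$ and $v\in P$. The equations $\Tr(R(v,\bar e)h)=\Tr(R(e,\bar v)h)=0$ show that $\Tr(\nabla_uh)=0$ for all $u\in U^{\bC}$. Since $[z,\bar v]\in U^{\bC}$, the equation $\Tr(R(z,\bar v)h)=0$ becomes $\Tr([\nabla_z,\nabla_{\bar v}]h)=0$. Hence $\Tr(h_z\nabla_{\bar v})=0$.

We compute this trace from (\ref{conn}). Put $w_i=\tau_{z_i}\bar v\in P$. We have $h_ze=0$ and $h_zw_i=h_{w_i}z=\nabla_{w_i}(hz)$. Therefore
$$0=-\Tr(h_z\nabla_{\bar v})=\sum_i(h_zw_i,z_i)=\sum_i(hz,\tau_{z_i}\bar w_i)=(hz,Tv).$$
As $T$ is invertible, $hQ'=0$. The same argument applies to the null form $\bar\omega$ and gives $h^*Q'=0$, that is, $hP=0$. So $\omega=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{nochar}]
We use Proposition \ref{char}, and put $t_0=0$. The equation $(\RR(h_\nu)e_l,e_l)=0$ reads
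\begin{equation}\label{E1}
2t_l^2=c_l^2\Big((2+m_l)t_l+\sum_{p>l}d_{lp}t_p\Big).
\end{equation}
Let $v$ be a unit vector of $P_{kl}$, with $0\le k<l$. Subtracting $(\RR(h_\nu)v,v)=0$, we obtain
\begin{equation}\label{E2}
t_l^2-t_k^2=\sum_{j=1}^{l-1}(t_l-t_j)(T_{jl}v,v).
\end{equation}
The value $k=0$ is available for every $l$, because $\cZ_l\ne0$. For $l=1$ it gives $t_1=0$.

We claim that all the $t_l$ are real. For $l\ge2$, let $k\ge1$ be the largest index below $l$ with $d_{kl}>0$. It exists because $T_l\ne0$. By Lemma \ref{taulem}(b) and (c), $T_{jl}$ vanishes on $P_{kl}$ for $j\ne k$. So (\ref{E2}) becomes
$$(t_l-t_k)\big(t_l+t_k-(T_{kl}v,v)\big)=0,$$
and the claim follows by induction.

Now let $t_l$ be the least of $t_1,\dots,t_r$. Then (\ref{E2}) with $k=0$ gives $t_l^2\le0$. So all the $t_j$ are non-negative. By (\ref{E1}), $t_k=0$ then forces $t_p=0$ whenever $p>k$ and $d_{kp}>0$. Since $t_1=0$, and since every $p\ge2$ has some $k<p$ with $d_{kp}>0$, all the $t_p$ vanish.
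\end{proof}

\section{Solutions which are not pluriharmonic}

In this section we prove that (iv) is necessary, by exhibiting three families of solutions. Summing (\ref{RPi}) over $j$ and using (\ref{einstein}), we get
\begin{equation}\label{nl}
c_l^2=\frac1{n_l},\qquad\text{where}\quad n_l=2+m_l+\sum_{p>l}d_{lp}.
\end{equation}

\subsection{Domains which are not linked}

\begin{prop}\label{tube}
If $\cZ=0$ and $r\ge2$, then $K^{-1/2}$ is $\HH$-harmonic and not pluriharmonic.
\end{prop}

\begin{proof}
Since $S$ acts by affine maps, $K^{-1/2}$ is a constant multiple of a character $a^\nu$. As $\ddb\log K=\Id$, Proposition \ref{char} gives $t_j=\frac12$ for all $j$. When $\cZ=0$ we have $\sum_jL_j=2\Id$. So $\RR(h_\nu)=\frac14\cdot2\Id-\frac12\RR(\Id)=0$. On the other hand $h_\nu+\frac12\Id$ has rank one, so $h_\nu\ne0$.
\end{proof}

\begin{prop}\label{prod}
Let $l\ge2$, and assume that $U_l=0$ or $\cZ_l^0\ne0$. Then there is a non-constant holomorphic function $f$ on $S$ such that $f\bar g$ is $\HH$-harmonic for every holomorphic function $g$ pulled back from $S^{l-1}$.
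\end{prop}

\begin{proof}
If $U_l=0$, let $A=e_l$ and $\varepsilon=1$. Otherwise let $A$ be a non-zero vector of $(\cZ_l^0)^{1,0}$ and $\varepsilon=\frac12$. By Lemma \ref{taulem}(d), $A$ is orthogonal to $[\cS^{l-1},\cS_l]$. So the left-invariant $(1,0)$-form $\psi=\langle\,\cdot\,,\bar A\rangle$ satisfies $d\psi=-\varepsilon\lambda_l\wedge\psi$. Hence $a^{\varepsilon\lambda_l}\psi$ is closed, and equals $df$ for a holomorphic function $f$. At each point, $\ddb(f\bar g)=df\wedge d\bar g$ corresponds to $(\,\cdot\,,A)z$ for some $z\in Q^{l-1}$. By (\ref{sym}), it suffices to prove that $R(z,\bar A)=0$. We use (\ref{iter}).

Consider first the curvature of $S^l$. If $A=e_l$, Lemma \ref{curv} applies. In the other case $[z,\bar A]=0$, and $\nabla_{\bar A}=c_l(\,\cdot\,,A)e_l$ by (\ref{conn}). Both $\nabla_z$ and its adjoint kill $A$ and $e_l$, so $[\nabla_z,\nabla_{\bar A}]=0$.

It remains to see that $\tau_z\tau_{\bar A}=0$ on $U_p$ for $p>l$. Let
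$$W=U_{lp}+[\cZ_l^0,\cN_{lp}].$$
By Lemma \ref{taulem}(b) and (d), $\ad\cS^{l-1}$ kills $W$. For $u\in\cZ_l^0$, the operator $\ad u$ raises the eigenvalues of $\ad H_l$ on $U_p$ by $\frac12$, and its adjoint lowers them. So $\tau_u$ maps the kernel of $\ad H_l$ into $U_{lp}$, and for $y\in\cN_{lp}$
$$\tau_uy=\tfrac12[u,y],\qquad \tau_uJy=-J\tau_uy=-\tau_{Ju}y.$$
Hence $W$ is $J$-stable and contains the image of $\tau_u$. It also contains the images of $\tau_{H_l}$ and $\tau_{X_l}$. By (\ref{tau}), $\tau_z$ vanishes on $W$, which ends the proof.
\end{proof}

Since $S^1$ is a ball, $g$ can be chosen non-constant, and then $f\bar g$ is not pluriharmonic. For the four dimensional domain of the introduction we have $\cZ=\cZ_2^0$, and we may take $f=\zeta$, $g=z_{11}$.

\subsection{Resonant domains}

\begin{prop}\label{res}
Let $l\ge2$, and let $h\ne0$ be a Hermitian endomorphism of $U_l$ which commutes with $\ad\cS^{l-1}$. View $h$ as an operator on $P_l$, and let $(v_a)$ be an orthonormal basis of $P_l$. Then $\RR(h)=0$ if and only if
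\begin{equation}\label{reseq}
\begin{gathered}
\Tr h=0,\qquad T_lh=\frac1{n_l}h,\qquad \Tr(\tau_z\tau_{\bar z'}h)=0\quad(z,z'\in Q^{l-1}),\\
\sum_a\tau_{hv_a}\tau_{\bar v_a}=0\ \text{ on }P_p\quad(p>l).
\end{gathered}
\end{equation}
In that case $\cD$ carries an $\HH$-harmonic function which is not pluriharmonic, and there is $k<l$ such that
\begin{equation}\label{num}
d_{kl}>0\qquad\text{and}\qquad 2n_k=(2+m_k)\,n_l.
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{curv} and (\ref{iter}), the operator $\RR(h)=-\sum_aR(hv_a,\bar v_a)$ preserves $\bC e_l$, $P_l$, $Q^{l-1}$ and each $P_p$ with $p>l$, and kills each such $e_p$. By (\ref{sym}), it equals $c_l^2\Tr h$ on $e_l$, and its matrix coefficients on $Q^{l-1}$ are $\Tr(\tau_z\tau_{\bar z'}h)$. On $P_p$ it is $\sum_a\tau_{hv_a}\tau_{\bar v_a}$. By (\ref{tau}), $h$ commutes with the $\tau_Y$, so the sum in (\ref{RP}) is $(T_lhv,v')$. Thus $\RR(h)=c_l^2(\Tr h+h)-T_lh$ on $P_l$. With (\ref{nl}), this proves the equivalence.

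Let $\theta(u,u')=\langle Jhu,u'\rangle$, extended by zero. The form $a^{\lambda_l}\theta$ on $S^l$ is closed. Indeed, the only triples to be tested are $H_l,u,u'$ and $Y,u,u'$. They give (\ref{HAB}) and (\ref{Yuu}), which hold because $\sigma=1$, $\eta=0$ and $\theta$ is invariant. If $\RR(h)=0$, the pull-back of this form to $S$ is a non-zero null form, and Theorem \ref{red} applies.

Finally, let $W\subset U_l$ be the image of $h$. It is stable under $J$ and $\ad\cS^{l-1}$, and $T_l=c_l^2$ on $W^{1,0}$. By Lemma \ref{taulem}(c), some $W_k=W\cap U_{kl}$ is not zero. Take the largest such $k$. By Lemma \ref{taulem}(b) and (c), $T_l=T_{kl}$ on $W_k^{1,0}$, and its trace there is $c_k^2(1+m_k/2)\dim_{\bC}W_k$. So $c_l^2=c_k^2(1+m_k/2)$, which is (\ref{num}).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Theorems \ref{red} and \ref{suff}, it remains to show that (i) implies (iv). Assume (i). By Propositions \ref{tube}, \ref{prod} and \ref{res}, we have $\cZ\ne0$, we have $U_l\ne0$ and $\cZ_l^0=0$ for $l\ge2$, and $\cD$ is not resonant. We must check that no $\cZ_l$ is zero.

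The first non-zero $\cZ_l$ equals $\cZ_l^0$, so $\cZ_1\ne0$. Suppose that $l\ge2$ is the first index with $\cZ_l=0$, and let $k<l$. Comparing roots, we get $[\cZ_k,U_l]=0$. Since $X_k\in[\cZ_k,\cZ_k]$, also $[X_k,U_l]=0$. By (\ref{Jtau}), $\ad H_k=J\tau_{X_k}=0$ on $U_l$, so $U_{kl}=0$. Hence $U_l=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For an irreducible symmetric cone, all the $d_{kl}$ have the same value $d>0$. So $n_j=2+\chi_j+(r-1)d$. If $\cD$ is linked, then for $k<l$
$$(2+m_k)n_l\ge(2+\chi_k)\big(3+(r-1)d\big)>2n_k.$$
By (\ref{num}), $\cD$ is not resonant. This proves the first assertion.

Now let all the $\chi_l$ be equal and positive. Fix $l\ge2$ and a non-zero $y\in\cN_{1l}$. For $Y\in\cZ_1\oplus\bR X_1$, the adjoint of $\ad Y$ on $U_l$ kills $y$, so $[Y,y]=2\tau_Yy$. By (\ref{Jtau}), $[X_1,y]=Jy\ne0$, and $[J\zeta,y]=J[\zeta,y]$ for $\zeta\in\cZ_1$. If $[\zeta,y]=0$, then $[J\zeta,\zeta]=2c_1^2|\zeta|^2X_1$ commutes with $y$, so $\zeta=0$. Thus $\zeta\mapsto[\zeta,y]$ is injective from $\cZ_1$ to $\cZ_l$, hence onto. By Lemma \ref{taulem}(d), $\cZ_l^0$ is orthogonal to its image. So $\cZ_l^0=0$, and $\cD$ is linked.
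\end{proof}

\subsection{A domain which is linked and resonant}
We finish by showing that the second condition in (iv) cannot be dropped. Let $\bK$ be the quaternions, $V=\bR^3\times\bK^2\times\bK^4$, and
$$\Omega=\{(x_1,x_2,x_3,p,q)\in V:\ x_1>0,\ x_1x_2>|p|^2,\ x_1x_3>|q|^2\}.$$
Let $\cZ=\bK\times\bK^2\times\bK^4$, with right multiplication by $i$ as complex structure, and
$$\Phi(\zeta,\zeta)=\big(|\zeta_1|^2,|\zeta_2|^2,|\zeta_3|^2,\zeta_2\bar\zeta_1,\zeta_3\bar\zeta_1\big).$$
The maps
$$\zeta\mapsto(s_1\zeta_1,\ s_2\zeta_2+y\zeta_1,\ s_3\zeta_3+y'\zeta_1),\qquad s_j>0,\ y\in\bK^2,\ y'\in\bK^4,$$
induce through $\Phi$ a linear group which is simply transitive on $\Omega$. We obtain a homogeneous Siegel domain of rank $3$ and dimension $41$, with base point $\zeta=0$, $z=i(1,1,1,0,0)$. The $\cZ_l$ are the three factors of $\cZ$, so the domain is linked. Its constants are
\begin{gather*}
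(\chi_1,\chi_2,\chi_3)=(2,4,8),\qquad(d_{12},d_{13},d_{23})=(8,16,0),\\
m_1=2,\qquad n_1=28,\qquad n_2=14.
\end{gather*}

The group $Sp(1)\times Sp(2)$ acts by left multiplication on $\zeta_1$ and $\zeta_2$, and through $\Phi$ on $V$. It preserves the domain and its base point, normalizes $S$ and centralizes $\cA$. So it commutes with $T_2$. Its representations on $P_{12}\simeq\bC^2\otimes\bC^4$ and $P_{02}\simeq\bC^4$ are irreducible and inequivalent, so $T_2$ is a scalar on each. By Lemma \ref{taulem}(c), the two traces are $16c_1^2$ and $8c_1^2$. Hence $T_2=2c_1^2=1/n_2$ on all of $P_2$.

Let $h$ be the action of $\operatorname{diag}(1,-1)\in Sp(2)$ on $U_2$. It is a unitary involution, hence Hermitian. It commutes with $\ad\cS_1$, since $Sp(2)$ acts trivially on $\cS_1$. As $h$ is conjugate to $-h$ under $Sp(2)$, the traces in (\ref{reseq}) vanish. The last equation of (\ref{reseq}) holds by Lemma \ref{taulem}(c), because $d_{23}=0$. So the domain is resonant.

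\begin{thebibliography}{BBDHPT}

\bibitem[BV]{BV} N. Berline and M. Vergne, \emph{\'Equations de Hua et noyau de Poisson}, Lecture Notes in Math. 880, Springer, 1981, 1--51.

\bibitem[BBDHPT]{BBDHPT} A. Bonami, D. Buraczewski, E. Damek, A. Hulanicki, R. Penney and B. Trojan, \emph{Hua system and pluriharmonicity for symmetric irreducible Siegel domains of type II}, J. Funct. Anal. 188 (2002), 38--74; arXiv:math/0009068.

\bibitem[B]{B} D. Buraczewski, \emph{The Hua system on irreducible Hermitian symmetric spaces of nontube type}, Ann. Inst. Fourier 54 (2004), 81--127.

\bibitem[DHP]{DHP} E. Damek, A. Hulanicki and R. Penney, \emph{Hua operators on bounded homogeneous domains in $\bC^n$ and alternative reproducing kernels for holomorphic functions}, J. Funct. Anal. 151 (1997), 77--120.

\bibitem[DA]{DA} J. E. D'Atri, \emph{The curvature of homogeneous Siegel domains}, J. Differential Geom. 15 (1980), 61--70.

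\bibitem[G]{G} V. Ginzburg, \emph{On primitive ideals}, Selecta Math. 9 (2003), 379--407; arXiv:math/0202079.

\bibitem[GS]{GS} D. Gourevitch and S. Sahi, \emph{Degenerate Whittaker functionals for real reductive groups}, Amer. J. Math. 137 (2015), 439--472; arXiv:1210.4064.

\bibitem[Hua]{Hua} L. K. Hua, \emph{Harmonic analysis of functions of several complex variables in the classical domains}, Amer. Math. Soc., 1963.

\bibitem[JK]{JK} K. Johnson and A. Kor\'anyi, \emph{The Hua operators on bounded symmetric domains of tube type}, Ann. of Math. 111 (1980), 589--608.

\bibitem[P1]{P1} R. Penney, \emph{The Paley--Wiener theorem for the Hua system}, J. Funct. Anal. 162 (1999), 323--345.

\bibitem[P2]{P2} R. Penney, \emph{Van den Ban--Schlichtkrull--Wallach asymptotic expansions on nonsymmetric domains}, Ann. of Math. 158 (2003), 711--768.

\bibitem[PS]{PS} I. I. Pyatetskii-Shapiro, \emph{Automorphic functions and the geometry of classical domains}, Gordon and Breach, 1969.

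\bibitem[T]{T} B. Trojan, \emph{Asymptotic expansions and Hua-harmonic functions on bounded homogeneous domains}, Math. Ann. 336 (2006), 73--110.

\bibitem[VGP]{VGP} E. B. Vinberg, S. G. Gindikin and I. I. Pyatetskii-Shapiro, \emph{Classification and canonical realization of complex bounded homogeneous domains}, Trans. Moscow Math. Soc. 12 (1963), 404--437.

\end{thebibliography}

\end{document}
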